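\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cY}{\mathcal Y}
\newcommand{\tY}{\widetilde{\mathcal Y}}
\newcommand{\g}{\mathfrak g}
\newcommand{\s}{\mathfrak s}
\newcommand{\T}{\mathfrak T_+}
\newcommand{\HC}{\operatorname{HC}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\str}{\operatorname{str}}
\newcommand{\Res}{\operatorname{Res}}

\title[A short proof of the PBW theorem]{A short proof of the PBW theorem for the affine super Yangian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
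\maketitle
\tableofcontents

\section*{Introduction}

In Drinfeld's current presentation \cite{Drinfeld}, a Yangian is given by generators and relations, and the PBW theorem asserts that it has the same size as its classical limit. This was proved by Levendorskii \cite{Levendorskii} in finite type and by Gow \cite{Gow} for $\mathfrak{gl}(m|n)$. For ordinary affine Yangians it is due to Guay \cite{Guay} in type $A$, and to Guay--Regelskis--Wendlandt \cite{GRW} and Yang--Zhao \cite{YZ} in simply laced types.

The affine super Yangian $Y=Y_{\varepsilon_1,\varepsilon_2}(\widehat{\mathfrak{sl}}(m|n))$, where $m,n\ge2$ and $m\ne n$, was defined by Ueda \cite{Ueda}. For $\varepsilon_1=\varepsilon_2=\frac12$, Volkov and Stukopin \cite{VS} recently established the isomorphism
\[
\gr_FY\cong U\bigl(\operatorname{uce}(\mathfrak{sl}(m|n)\otimes\C[z^{\pm1},u])\bigr).
\]
Their argument, like that of \cite{GRW}, separates elements by iterated coproducts. It depends on Ueda's coproduct and evaluation homomorphism, which take values in completed algebras. To identify the classical limit, it also uses the Serre presentation of $\widehat{\mathfrak{sl}}(m|n)$, a root-vector identity of Ueda, and the universality of Steinberg superalgebras.

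We prove their theorem without any of these results and without completed algebras. The only theorems we quote are the PBW theorem for Lie superalgebras and the Iohara--Koga description of the universal central extension. The proof applies to all values of $\varepsilon_1,\varepsilon_2$.

The idea is to work with the two-parameter family $\cY$ over $\C[\hbar,\beta]$, and to test spanning and linear independence at different points of the parameter plane. Ordered monomials span $\cY$ because they span its fibre at $(\hbar,\beta)=(0,0)$. For independence we need one fact about $\cY$: it has a Harish-Chandra projection onto a polynomial ring. At $(0,0)$ this projection misses the central elements of nonzero weight. At $(0,1)$ the fibre is again an enveloping superalgebra, but those elements are no longer central, and the projection is nonzero on every nonzero graded ideal. It follows that the monomials are a basis of $\cY$, and hence of every fibre.

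Several ingredients come from earlier work. The second parameter, with matrices of differential operators as the classical limit, appears in Guay's treatment of the PBW theorem \cite{Guay}. Bershtein and Tsymbaliuk \cite{BT} prove flatness at this limit using tensor products of Fock modules. Enriquez \cite{Enriquez} and Yang--Zhao \cite{YZ} approach PBW theorems through the shuffle algebras of Feigin and Odesskii and their pairings. Our formula \eqref{eq:pairing} is a rational super version of Enriquez's residue pairing, and Lemma~\ref{lem:shuffle} is the usual check of the relations in a shuffle algebra; for the super case see \cite{Tsymbaliuk,NT}. Section~\ref{sec:classical} follows the plan of Moody--Rao--Yokonuma \cite{MRY}, with the Weyl group replaced by the splitting of matrix units familiar from Steinberg algebras \cite{KL}. Lemma~\ref{lem:separation} is a variant of Shapovalov's leading-term argument \cite{Shapovalov}. Everything we need from these sources is proved below.

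The classical limit is identified in Proposition~\ref{prop:classical}, and the projection is constructed in Proposition~\ref{prop:HC}. Lemmas~\ref{lem:basis} and~\ref{lem:separation} treat the fibre at $(0,1)$. Theorem~\ref{thm:pbw} is deduced at the end of Section~\ref{sec:separation}. Appendix~\ref{app:example}, which the proof does not use, follows one central element through the argument.

\section{Notation and statement}\label{sec:notation}

Fix $m,n\ge2$ with $m\ne n$. Put $N=m+n\ge5$ and $I=\Z/N\Z$. For integers, $\equiv$ means congruence modulo $N$. Let $(\sigma_a)_{a\in\Z}$ be the $N$-periodic sequence with $\sigma_1=\dots=\sigma_m=1$ and $\sigma_{m+1}=\dots=\sigma_N=-1$. Define matrices indexed by $I$ by
\[
a_{ii}=\sigma_i+\sigma_{i+1},\quad a_{i,i+1}=a_{i+1,i}=-\sigma_{i+1},\quad
\mu_{N-1,0}=-\mu_{0,N-1}=1,
\]
with all other entries zero. The nodes $0$ and $m$ are odd and the others are even; $|i|$ denotes the parity of $i$. Note that $a_{ij}=0$ when $i$ and $j$ are both odd. Brackets are supercommutators, and $\{x,y\}=xy+yx$.

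Let $R=\C[\hbar,\beta]$. The $R$-superalgebra $\cY$ has even generators $h_{i,r}$ and generators $x^\pm_{i,r}$ of parity $|i|$, for $i\in I$ and $r\ge0$. Its relations are
\begin{gather}
[h_{i,r},h_{j,s}]=0,\quad [x^+_{i,r},x^-_{j,s}]=\delta_{ij}h_{i,r+s},\quad
[h_{i,0},x^\pm_{j,s}]=\pm a_{ij}x^\pm_{j,s},\label{eq:basic}\\
[h_{i,r+1},x^\pm_{j,s}]-[h_{i,r},x^\pm_{j,s+1}]+\beta\mu_{ij}[h_{i,r},x^\pm_{j,s}]
=\pm\tfrac{\hbar a_{ij}}2\{h_{i,r},x^\pm_{j,s}\},\label{eq:hx}\\
[x^\pm_{i,r+1},x^\pm_{j,s}]-[x^\pm_{i,r},x^\pm_{j,s+1}]+\beta\mu_{ij}[x^\pm_{i,r},x^\pm_{j,s}]
=\pm\tfrac{\hbar a_{ij}}2\{x^\pm_{i,r},x^\pm_{j,s}\},\label{eq:xx}\\
[x^\pm_{i,r},x^\pm_{j,s}]=0\qquad(a_{ij}=0),\label{eq:commute}\\
[x^\pm_{i,r},[x^\pm_{i,r'},x^\pm_{j,s}]]+[x^\pm_{i,r'},[x^\pm_{i,r},x^\pm_{j,s}]]=0
\qquad(j=i-1,\ i+1),\label{eq:cubic}\\
[[x^\pm_{i-1,r},x^\pm_{i,0}],[x^\pm_{i,0},x^\pm_{i+1,s}]]=0\qquad(i=0,m).\label{eq:quartic}
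\end{gather}
For $f=\sum f_ru^r$ we write $x_i^\pm(f)=\sum f_rx^\pm_{i,r}$ and $h_i(f)=\sum f_rh_{i,r}$.

The relations are homogeneous for two gradings. The \emph{degree} is $r$ for $x^\pm_{i,r}$ and $h_{i,r}$, and $1$ for $\hbar$ and $\beta$. The \emph{weight}, with values in $\bigoplus_{i\in I}\Z\alpha_i$, is $\pm\alpha_i$ for $x^\pm_{i,r}$ and $0$ for $h_{i,r}$. Let $\omega$ be the $R$-linear map that reverses words without introducing signs, fixes $h_{i,r}$, and interchanges $x^+_{i,r}$ and $x^-_{i,r}$. It permutes the relations in each of \eqref{eq:basic}--\eqref{eq:quartic} up to sign.

For $\lambda,t\in\C$ put $Y(\lambda,t)=\cY/(\hbar-\lambda,\beta-t)$. Its current filtration is defined by letting $F_p$ be the span of the words of degree at most $p$. The algebra $Y_{1/2,1/2}(\widehat{\mathfrak{sl}}(m|n))$ studied in \cite{VS} is exactly $Y(1,0)$. Finally, let $\g=\mathfrak{sl}(m|n)$, and let $\T$ be the universal central extension of $\g\otimes\C[z^{\pm1},u]$, graded by $\deg u=1$ and $\deg z=0$.

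An \emph{ordered supermonomial} in a totally ordered family is a product $b_1^{d_1}\cdots b_k^{d_k}$ with $k\ge0$, $b_1<\dots<b_k$ and $d_j\ge1$, where $d_j=1$ if $b_j$ is odd.

\begin{theorem}[PBW theorem]\label{thm:pbw}
Let $Y=Y(1,0)$ or, more generally, $Y=Y(\lambda,t)$ for any $\lambda,t\in\C$.
\begin{enumerate}[(i)]
\item The canonical map $\Phi:U(\T)\to\gr_FY$, defined in \eqref{eq:Phi}, is an isomorphism of graded superalgebras.
\item Take any totally ordered basis of $\T$, homogeneous for parity and degree. For each basis element $b$, of degree $r$, take any $\widehat b\in F_rY$ with symbol $\Phi(b)$. Then replacing each $b$ by $\widehat b$ in the ordered supermonomials gives a basis of $Y$.
\end{enumerate}
\end{theorem}

\begin{remark*}
The theorem covers all of Ueda's algebras. In \cite[Definition~3.1]{Ueda} one has $\hbar=\varepsilon_1+\varepsilon_2$, and $\beta\mu_{ij}$ is replaced by the skew-symmetric matrix $\nu$ supported on adjacent nodes with $\nu_{i,i+1}=-\sigma_{i+1}(\varepsilon_1-\varepsilon_2)/2$. Substituting $f(u+c_i)$ for $f(u)$ in $x^\pm_i(f)$ and $h_i(f)$ preserves the filtration and the symbols, and changes $\nu_{i,i+1}$ by $c_{i+1}-c_i$. So only $\sum_i\nu_{i,i+1}$ matters, and $Y_{\varepsilon_1,\varepsilon_2}\cong Y\bigl(\varepsilon_1+\varepsilon_2,\,(n-m)(\varepsilon_1-\varepsilon_2)/2\bigr)$.
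\end{remark*}

\section{The classical limit}\label{sec:classical}

At $\hbar=0$ all the relations are Lie relations. Thus $Y(0,t)=U(\s_t)$, where $\s_t$ is the Lie superalgebra with the same presentation. By \eqref{eq:basic} and \eqref{eq:hx}, $\s_t$ is the sum of the span of the $h_{i,r}$, the subalgebra generated by the $x^+_{i,r}$, and the subalgebra generated by the $x^-_{i,r}$. We denote its weight spaces by $\s_t[\alpha]$ and write $\s=\s_0$.

\subsection{Periodic matrices}\label{subsec:matrices}
Let $A_t$ be the algebra generated by $z^{\pm1}$ and $u$ with $zu=(u+t)z$, so that $A_0=\C[z^{\pm1},u]$. In the matrix superalgebra $\mathfrak{gl}(m|n)\otimes A_t$ put
\[
E_{a+kN,\,b+lN}(f)=E_{ab}\otimes z^{-k}f(u)z^l\qquad(1\le a,b\le N,\ k,l\in\Z).
\]
For arbitrary integer indices we then have
\begin{equation}\label{eq:units}
\begin{gathered}
E_{ab}(f)E_{bc}(g)=E_{ac}(fg),\qquad E_{ab}(f)E_{cd}(g)=0\quad(b\not\equiv c),\\
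E_{ab}(f(u))=E_{a+N,b+N}(f(u+t)).
\end{gathered}
\end{equation}
Give $E_{ab}(f)$ the weight $\alpha_{ab}$, where $\alpha_{ab}=-\alpha_{ba}=\alpha_a+\dots+\alpha_{b-1}$ for $a\le b$. If $a\equiv b$, this is a multiple of $\delta=\sum_{i\in I}\alpha_i$. If $a\not\equiv b$, we call $\alpha_{ab}$ a \emph{real root}; it determines $(a,b)$ up to a common shift by a multiple of $N$.

For $0\le i<N$, the formulas
\begin{gather*}
x_i^+(f)\mapsto E_{i,i+1}(f),\qquad x_i^-(f)\mapsto\sigma_iE_{i+1,i}(f),\\
h_i(f)\mapsto\sigma_iE_{ii}(f)-\sigma_{i+1}E_{i+1,i+1}(f)
\end{gather*}
define a weight-preserving homomorphism $\pi_t:\s_t\to\mathfrak{gl}(m|n)\otimes A_t$. Indeed, the first two relations in \eqref{eq:basic} are immediate. By \eqref{eq:units}, the images of $[h_i(f),x^\pm_j(g)]$ and $[x^\pm_i(f),x^\pm_j(g)]$ depend only on $F=f(u-t\mu_{ij})g(u)$, and the former is the image of $\pm a_{ij}x^\pm_j(F)$. This gives the rest of \eqref{eq:basic}--\eqref{eq:xx}. The weights of \eqref{eq:commute}--\eqref{eq:quartic} do not occur in the target.

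For $a\not\equiv b$, a \emph{cut} of $(a,b)$ is an integer $c$ strictly between $a$ and $b$ with $c\not\equiv a,b$. The number of residue classes of cuts is
\begin{equation}\label{eq:cuts}
\min(|b-a|-1,\ N-2).
\end{equation}
Each cut gives $E_{ab}(f)=[E_{ac}(f),E_{cb}(1)]$. By induction on $|b-a|$, the matrix $E_{ab}(f)$ is therefore the image of a Lie polynomial in the generators of degree at most $\deg f$. In particular, $\pi_0$ maps $\s$ onto $\g\otimes A_0$.

\begin{lemma}\label{lem:real}
The map $\pi_0$ is injective on $\s[\alpha]$ for every $\alpha\notin\Z\delta$.
\end{lemma}

\begin{proof}
Since $\pi_0$ is graded with image $\g\otimes A_0$, this is a statement about the dimension of $\s[\alpha]$ in each degree. Using $\omega$, we may assume that $\alpha$ is a sum of $d$ of the $\alpha_i$. We argue by induction on the height $d$ and write $x_i$ for $x^+_i$.

The case $d=1$ is clear. By \eqref{eq:xx}, the bracket $[x_i(f),x_j(g)]$ depends only on $fg$. It vanishes unless $i$ and $j$ are adjacent, by \eqref{eq:commute} or, when $i=j$ is even, by skew-symmetry. This settles $d=2$.

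Let $d\ge3$. By induction, a bracket of height less than $d$ whose weight is not in $\Z\delta$ can be computed in matrices. For $a\not\equiv b$ and $0<b-a<d$, let $e_{ab}(f)\in\s[\alpha_{ab}]$ be the preimage of $E_{ab}(f)$, and call it a root vector. The space $\s[\alpha]$ is spanned by the brackets $[x_i(f),y]$ with $y\in\s[\alpha-\alpha_i]$.

\emph{Case 1: $\alpha$ is not a real root.} Then $\alpha-\alpha_i\notin\Z\delta$, so we may take $y=e_{ab}(g)$, and necessarily $b\not\equiv i$ and $a\not\equiv i+1$. We show that $[x_i(f),y]=0$. If $(a,b)$ has a cut $c\not\equiv i,i+1$, then $x_i(f)$ commutes with $e_{ac}(g)$ and $e_{cb}(1)$, and hence with $y$. Since $N\ge5$, the count \eqref{eq:cuts} leaves only two other possibilities.

In the first, $b-a=2$ and $y=\pm[x_i(1),x_j(g)]$ with $j$ adjacent to $i$. The case $d=2$ and \eqref{eq:cubic} give
\[
[x_i(f),y]=\pm[x_i(1),[x_i(f),x_j(g)]]=\pm[x_i(1),[x_i(1),x_j(fg)]]=0.
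\]
In the second, $y=e_{i-1,i+2}(g)=[e_{i-1,i+1}(g),x_{i+1}(1)]$. Then
\[
[x_i(f),y]=\pm[e_{i-1,i+1}(g),e_{i,i+2}(f)]=\pm[[x_{i-1}(g),x_i(1)],[x_i(1),x_{i+1}(f)]].
\]
For odd $i$ this is zero by \eqref{eq:quartic}. For even $i$ it equals, by \eqref{eq:cubic}, the element $\pm\frac12(\ad x_i(1))^2[x_{i-1}(g),x_{i+1}(f)]$, which is zero by \eqref{eq:commute}.

\emph{Case 2: $\alpha=\alpha_{ab}$ is a real root.} We first show that $\s[\alpha]$ is spanned by brackets of two root vectors. Only the terms $[x_i(f),y]$ with $y\in\s[k\delta]$ need attention. The space $\s[k\delta]$ is spanned by the brackets $[x_j(g),e_{j+1,j+kN}(g')]$. When $j=i$, split the second factor at a cut and apply the Jacobi identity. This shows that $\s[k\delta]$ is spanned by brackets $[y',y'']$ of root vectors whose weights lie outside $\pm\alpha_i+\Z\delta$. For these, $[x_i(f),y']$ and $[x_i(f),y'']$ are root vectors or zero, and the Jacobi identity gives the claim.

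Consequently $\s[\alpha]$ is spanned by the elements $B_c(f,g)=[e_{ac}(f),e_{cb}(g)]$, where $c$ is a cut of $(a,b)$. If $c<c'$ are incongruent cuts, then $e_{ac}(f)$ commutes with $e_{c'b}(g')$, so
\[
B_c(f,gg')=[e_{ac}(f),[e_{cc'}(g),e_{c'b}(g')]]=B_{c'}(fg,g').
\]
Taking $g=1$ gives $B_c=B_{c'}$, and then taking $g'=1$ gives $B_c(f,g)=B_c(fg,1)$. By \eqref{eq:cuts} there are at least two classes of cuts, so all the $B_c$ coincide. Thus every element of $\s[\alpha]$ has the form $B_c(f,1)$, and its image is $E_{ab}(f)$.
\end{proof}

\subsection{The universal central extension}
We quote the following special case of \cite[Theorem~4.7]{IK}. Here $\Omega^1$ is the module of K\"ahler differentials of $A_0$, and a bar denotes the class modulo exact forms.

\begin{proposition}[Iohara--Koga]\label{prop:IK}
One has $\T=(\g\otimes A_0)\oplus\Omega^1/dA_0$, where the second summand is even and central, and
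\[
[X\otimes f,X'\otimes g]=[X,X']\otimes fg+\str(XX')\,\overline{g\,df}.
\]
\end{proposition}

For $k\ne0$, the central part of weight $k\delta$ and degree $j$ is the span of $z^{k-1}u^jdz$ and, if $j\ge1$, of $z^ku^{j-1}du$, modulo $d(z^ku^j)$. It has dimension $1$ for $j\ge1$ and $0$ for $j=0$. So for $\alpha\ne0$ the part of $\T$ of weight $\alpha$ and degree at most $r$ has dimension
\begin{equation}\label{eq:dim}
n_{\alpha,r}=\begin{cases}
r+1,&\alpha\text{ a real root},\\
(N-1)(r+1)+r,&\alpha\in\Z\delta,\\
0,&\text{otherwise}.
\end{cases}
\end{equation}

\begin{proposition}\label{prop:classical}
There is an isomorphism $\rho:\s\to\T$, preserving weight and degree, with
\[
\rho(x^\pm_{i,r})=\pi_0(x^\pm_{i,r}),\qquad
\rho(h_{i,r})=\pi_0(h_{i,r})+\delta_{i0}\,\overline{z^{-1}u^rdz}.
\]
\end{proposition}

\begin{proof}
These elements satisfy the relations modulo $\Omega^1/dA_0$, so only relations with weight in $\Z\delta$ need checking. They are the ones for $[h_{i,r},h_{j,s}]$ and $[x^+_{i,r},x^-_{i,s}]$, and they follow from
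\[
\overline{u^sd(u^r)}=0,\qquad \overline{z^{-1}u^sd(zu^r)}=\overline{z^{-1}u^{r+s}dz},\qquad \str(-E_{N1}E_{1N})=1.
\]
By Lemma~\ref{lem:real}, the ideal $\ker\pi_0$ has all its weights in $\Z\delta$. It therefore commutes with the $x^\pm_{i,r}$, which generate $\s$, so it is central. Universality gives a homomorphism $\chi:\T\to\s$ over $\g\otimes A_0$, and $\rho\chi=\mathrm{id}$ by uniqueness. The map $\chi\rho-\mathrm{id}$ has central values, so $\chi\rho$ fixes all brackets. Since $\s$ is perfect by \eqref{eq:basic}, we get $\chi\rho=\mathrm{id}$.
\end{proof}

In $Y=Y(\lambda,t)$, the terms of the relations that involve $\lambda$ or $t$ have lower filtration degree than the others. Sending each generator to its symbol thus defines the canonical homomorphism
\begin{equation}\label{eq:Phi}
\Phi:U(\T)\cong U(\s)\longrightarrow\gr_FY.
\end{equation}

\section{Harish-Chandra projection}\label{sec:HC}

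Let $\mathcal H$ be the polynomial ring over $R$ in variables $\psi_{i,r}$, for $i\in I$ and $r\ge0$, and let $K$ be its field of fractions.

\begin{proposition}\label{prop:HC}
There is an $R$-linear map $\HC:\cY\to\mathcal H$ that vanishes on all $x^-_{i,r}\cY$ and $\cY x^+_{i,r}$, and sends each monomial in the $h_{i,r}$ to the same monomial in the $\psi_{i,r}$.
\end{proposition}

We first construct such a map on the algebra $\tY$ defined by \eqref{eq:basic} and \eqref{eq:hx} alone. These relations allow $h_{i,r}$ to be moved past $x^\pm_{j,s}$, by induction on $r$, and $x^+_{i,r}$ to be moved past $x^-_{j,s}$. Hence $\tY$ is spanned over $R$ by the \emph{triangular words} $y^-y^0y^+$, where $y^\pm$ is a word in the $x^\pm_{i,r}$ and $y^0$ is a word in the $h_{i,r}$.

\subsection{The Verma module}
Put
\[
h_i(w)=1+\hbar\sum_{r\ge0}h_{i,r}w^{-r-1},\qquad
G_{ij}(w)=\frac{w+\beta\mu_{ij}-\hbar a_{ij}/2}{w+\beta\mu_{ij}+\hbar a_{ij}/2},
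\]
and define $\psi_i(w)$ in the same way as $h_i(w)$. Rational functions of $w$ are expanded at $w=\infty$, and $\Res_w$ is the coefficient of $w^{-1}$. Over $K$, the relations of $\tY$ say that the $h_{i,r}$ commute and that
\begin{align}
h_i(w)\,x_j^\pm(f)&=x^\pm_j\bigl(G_{ij}(w-u)^{\mp1}f\bigr)\,h_i(w),\label{eq:series-hx}\\
[x_i^+(f),x_j^-(g)]&=\delta_{ij}\hbar^{-1}\Res_wf(w)g(w)h_i(w).\label{eq:series-xx}
\end{align}
Indeed, clearing the denominator in \eqref{eq:series-hx} gives
\[
[h_i(w),x^\pm_j((w-u+\beta\mu_{ij})f)]=\pm\tfrac{\hbar a_{ij}}2\{h_i(w),x^\pm_j(f)\},
\]
whose coefficients are $\hbar$ times the last relation of \eqref{eq:basic} and $\hbar$ times \eqref{eq:hx}.

Let $V$ be the free associative $K$-algebra on the $x^-_{i,r}$. For $\mathbf j=(j_1,\dots,j_d)$ and $Q\in K[v_1,\dots,v_d]$, define $x_{\mathbf j}(Q)\in V$ linearly in $Q$ by
\[
x_{\mathbf j}(v_1^{r_1}\cdots v_d^{r_d})=x^-_{j_1,r_1}\cdots x^-_{j_d,r_d}.
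\]
Let $x^-_{i,r}$ act on $V$ by left multiplication, and set
\begin{align}
h_i(w)\cdot x_{\mathbf j}(Q)&=x_{\mathbf j}\Bigl(Q\,\psi_i(w)\prod_{b}G_{ij_b}(w-v_b)\Bigr),\label{eq:act-h}\\
x_i^+(f)\cdot x_{\mathbf j}(Q)&=\sum_{a:\,j_a=i}\frac{\epsilon_a}{\hbar}\,
x_{\mathbf j\setminus a}\Bigl(\Res_{v_a}Qf(v_a)\psi_i(v_a)\prod_{b>a}G_{ij_b}(v_a-v_b)\Bigr).\label{eq:act-x}
\end{align}
Here $\epsilon_a=\prod_{b<a}(-1)^{|i||j_b|}$, and $\mathbf j\setminus a$ is $\mathbf j$ with its $a$-th letter deleted, the other letters keeping their variables.

The operators \eqref{eq:act-h} commute. Adding or deleting a letter multiplies or divides the product in \eqref{eq:act-h} by the corresponding factor $G$, which gives \eqref{eq:series-hx}. When the left side of \eqref{eq:series-xx} is applied to $x_{\mathbf j}(Q)$, all terms cancel except the one that deletes the newly added letter, and this term is the right side. So $V$ is a $\tY$-module.

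For $y\in\tY$, define $\HC(y)$ to be the constant term of $y\cdot1\in V$. This map has the vanishing and normalization properties of Proposition~\ref{prop:HC}. They determine it on triangular words, so it takes values in $\mathcal H$ and satisfies $\HC\circ\,\omega=\HC$.

\subsection{The remaining relations}
Fix nodes $i_1,\dots,i_d$ and variables $w_1,\dots,w_d$. For $k\ne l$ put
\[
\gamma_{kl}=\frac{\hbar\,a_{i_ki_l}}{2(w_k-w_l+\beta\mu_{i_ki_l})}=-\gamma_{lk},
\quad\text{so that}\quad G_{i_ki_l}(w_k-w_l)=\frac{1-\gamma_{kl}}{1-\gamma_{lk}}.
\]
Let $\Lambda$ be the supercommutative algebra over $K(w_1,\dots,w_d)$ generated by $\theta_1,\dots,\theta_d$, where $\theta_k$ has parity $|i_k|$ and $\theta_k^2=0$. For monomials $\theta_S,\theta_T$ in disjoint index sets $S,T$, put
\[
\theta_S*\theta_T=\theta_S\theta_T\prod_{k\in S,\ l\in T}(1-\gamma_{kl}),
\]
and let the product be zero if $S$ meets $T$. This product is associative, so there is a $K$-algebra homomorphism
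\[
\varphi:V\longrightarrow(\Lambda,*),\qquad x_i^-(f)\longmapsto\sum_{k:\,i_k=i}f(w_k)\theta_k.
\]
Let $\varphi_{\mathrm{top}}(y)$ be the coefficient of $\theta_1\cdots\theta_d$ in $\varphi(y)$. We claim that, for every noncommutative polynomial $y$ over $R$ in the $x^-_{i,r}$,
\begin{multline}\label{eq:pairing}
\HC\bigl(x^+_{i_d}(f_d)\cdots x^+_{i_1}(f_1)\,y\bigr)\\
=\hbar^{-d}\Res_{w_d}\cdots\Res_{w_1}
\frac{\varphi_{\mathrm{top}}(y)\prod_kf_k(w_k)\psi_{i_k}(w_k)}{\prod_{k<l}(1-\gamma_{lk})},
\end{multline}
where the fraction is expanded in the field $K((w_d^{-1}))\cdots((w_1^{-1}))$.

Both sides vanish on words of length other than $d$, so let $y=x_{\mathbf j}(Q)$ have length $d$. Apply \eqref{eq:act-x} $d$ times, and call the variable deleted at the $k$-th step $w_k$. The terms are indexed by the permutations $\tau$ with $i_{\tau(a)}=j_a$, where $\tau(a)$ is the step at which the $a$-th letter is deleted. Apart from $\hbar^{-d}\prod_kf_k(w_k)\psi_{i_k}(w_k)$, the term under the residues is
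\[
\pm\, Q(w_{\tau(1)},\dots,w_{\tau(d)})
\prod_{a<b,\ \tau(a)<\tau(b)}\frac{1-\gamma_{\tau(a)\tau(b)}}{1-\gamma_{\tau(b)\tau(a)}},
\]
with the sign given by $\theta_{\tau(1)}\cdots\theta_{\tau(d)}=\pm\theta_1\cdots\theta_d$. Multiplication by $\prod_{k<l}(1-\gamma_{lk})$ turns the last product into $\prod_{a<b}(1-\gamma_{\tau(a)\tau(b)})$. The sum over $\tau$ then becomes $\varphi_{\mathrm{top}}(y)$, which proves \eqref{eq:pairing}.

\begin{lemma}\label{lem:shuffle}
The elements $\varphi(x^-_{i,r})$ of $(\Lambda,*)$ satisfy the relations \eqref{eq:xx}--\eqref{eq:quartic} with the lower sign.
\end{lemma}

\begin{proof}
All brackets below refer to $*$. If at most two of the $\gamma_{kl}$ with $k\in S$ and $l\in T$ are nonzero, then
\[
[\theta_S,\theta_T]=\Bigl(\prod(1-\gamma_{kl})-\prod(1+\gamma_{kl})\Bigr)\theta_S\theta_T
=-2\Bigl(\sum\gamma_{kl}\Bigr)\theta_S\theta_T.
\]
In particular $[\theta_k,\theta_l]=-2\gamma_{kl}\theta_k\theta_l$, which gives \eqref{eq:commute}. It also gives \eqref{eq:xx}, because $\{\theta_k,\theta_l\}=2\theta_k\theta_l$ whenever $a_{i_ki_l}\ne0$.

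The images of \eqref{eq:cubic} and \eqref{eq:quartic} are sums of brackets containing two generators $\theta_k,\theta_l$ with $i_k=i_l=i$, with coefficients symmetric in $k$ and $l$. It suffices to show that these brackets change sign when $k$ and $l$ are interchanged.

For \eqref{eq:cubic}, let $i_p=j$ and put $\xi_k=w_k-w_p+\beta\mu_{ij}$. Then
\[
[\theta_k,[\theta_l,\theta_p]]=4\gamma_{lp}(\gamma_{kl}+\gamma_{kp})\,\theta_k\theta_l\theta_p.
\]
If $i$ is odd, the coefficient is $\hbar^2/(\xi_k\xi_l)$, which is symmetric, and $\theta_k,\theta_l$ anticommute. If $i$ is even, then $\theta_k,\theta_l$ commute and $a_{ii}=-2a_{ij}$, so the coefficient is the antisymmetric function
\[
\frac{\hbar^2}{\xi_l}\Bigl(\frac1{\xi_k}-\frac2{\xi_k-\xi_l}\Bigr)
=-\frac{\hbar^2(\xi_k+\xi_l)}{\xi_k\xi_l(\xi_k-\xi_l)}.
\]

For \eqref{eq:quartic}, let $i_p=i-1$ and $i_q=i+1$. Then $\gamma_{kl}=\gamma_{pq}=0$, so
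\[
[[\theta_p,\theta_k],[\theta_l,\theta_q]]
=-8\gamma_{pk}\gamma_{pl}\gamma_{kq}\gamma_{lq}\bigl(\gamma_{pl}^{-1}+\gamma_{kq}^{-1}\bigr)\,\theta_p\theta_k\theta_l\theta_q.
\]
Since $a_{i-1,i}=-a_{i,i+1}$, the sum in parentheses depends on $w_k$ and $w_l$ only through $w_k+w_l$. The coefficient is thus symmetric, while $\theta_k,\theta_l$ anticommute.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:HC}]
Let $y$ be the difference of the two sides of one of \eqref{eq:xx}--\eqref{eq:quartic}. We must show that $\HC(pyq)=0$ for all $p,q\in\tY$. Using $\omega$, we may assume that the relation has the lower sign. Take $p=p^-p^0p^+$ and $q=q^-q^0q^+$ triangular. Then $\HC(pyq)$ is zero unless $p^-=q^+=1$, in which case it equals $\HC(p^0)\HC(p^+yq^-)\HC(q^0)$. The middle factor vanishes by \eqref{eq:pairing}, since $\varphi(yq^-)=\varphi(y)*\varphi(q^-)=0$ by Lemma~\ref{lem:shuffle}.
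\end{proof}

\section{Separation in the second classical fibre}\label{sec:separation}

Since $\HC$ is $R$-linear, it specializes to a map $\HC_t:U(\s_t)\to\C[\psi_{i,r}]$ with the same properties. In particular, the $h_{i,r}$ form a basis of $\s_t[0]$ for every $t$.

\subsection{A common basis}
Choose a totally ordered set $\mathcal B$ of Lie polynomials over $\C$ in the generators, each homogeneous for weight and degree, whose values form a basis of $\s$. In weight zero we take the $h_{i,r}$.

\begin{lemma}\label{lem:basis}
The values of $\mathcal B$ in $\s_1$ form a basis of $\s_1$. For $\alpha\ne0$, the map $\pi_1$ is a bijection from $\s_1[\alpha]$ onto the weight-$\alpha$ subspace of $\mathfrak{gl}(m|n)\otimes A_1$.
\end{lemma}

\begin{proof}
Fix $\alpha\ne0$, and let $W_r\subseteq\s_1[\alpha]$ be the span of the Lie monomials of weight $\alpha$ and degree at most $r$. The relations of $\s_1$ differ from those of $\s$ by terms of lower degree. By induction on $r$, the space $W_r$ is therefore spanned by the elements of $\mathcal B$ of weight $\alpha$ and degree at most $r$. There are $n_{\alpha,r}$ of them, by Proposition~\ref{prop:classical} and \eqref{eq:dim}. It suffices to show that $\dim\pi_1(W_r)\ge n_{\alpha,r}$ and that the spaces $\pi_1(W_r)$ exhaust the target.

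For real $\alpha$ this was shown in Section~\ref{subsec:matrices}. For $\alpha=k\delta$ it follows that $\pi_1(W_r)$ contains the matrices
\[
[E_{ab}\otimes z^ku^j,E_{ba}\otimes1]\quad(a\ne b,\ j\le r),\qquad
[E_{12}\otimes z^ku^j,E_{21}\otimes u]\quad(j<r).
\]
The first family spans the diagonal matrices of supertrace zero with entries in $\sum_{j\le r}\C z^ku^j$, a space of dimension $(N-1)(r+1)$. The second family has the $r$ linearly independent supertraces $[z^ku^j,u]=kz^ku^j$. Both assertions follow.
\end{proof}

\subsection{Ideals and the projection}

\begin{lemma}\label{lem:separation}
If $J$ is a nonzero two-sided ideal of $U(\s_1)$, graded by weight, then $\HC_1(J)\ne0$.
\end{lemma}

\begin{proof}
Write $\s_1=\mathfrak h\oplus\mathfrak p$, where $\mathfrak h=\s_1[0]$ and $\mathfrak p$ is the sum of the other weight spaces. By Lemma~\ref{lem:basis}, the preimages in $\mathfrak p$ of the $E_{ab}(u^r)$, with $1\le a\le N$, $b\in\Z\setminus\{a\}$ and $r\ge0$, form a basis of $\mathfrak p$. Fix $\alpha\ne0$ and $L\ge1$. Let $y_1,y_2,\dots$ be the finitely many basis vectors of weight $\alpha$ with $r\le L$, and let $y'_1,y'_2,\dots\in\s_1[-\alpha]$ be the preimages of the corresponding $E_{ba}(u^r)$. We claim that
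\begin{equation}\label{eq:det}
\det\bigl([y'_k,y_l]\bigr)\ne0\quad\text{in the polynomial ring }S(\mathfrak h).
\end{equation}
It is enough to check this after applying $\pi_1$ to the entries. The matrix then becomes block diagonal, with one block $(D_{r+s})_{0\le r,s\le L}$ for each pair $(a,b)$, where
\[
D_j=E_{bb}(u^j)-\sigma_a\sigma_bE_{aa}(u^j).
\]
If $a\not\equiv b$, the $D_j$ are linearly independent. If $b=a+eN$ with $e\ne0$, then $D_j=E_{aa}((u-e)^j-u^j)$, so $D_0=0$ and the other $D_j$ are independent. In both cases some linear form sends $D_j$ to $\delta_{jL}$ for all $j$, and so turns the block into a permutation matrix. The determinant of each block is thus a nonzero polynomial, which proves \eqref{eq:det}.

Now filter $U(\s_1)$ by PBW length, so that leading symbols lie in the supersymmetric algebra $S(\mathfrak h)\otimes S(\mathfrak p)$. Let $d$ be least such that the leading symbol $P$ of some $v\in J$ has a nonzero component $P_d$ in $S(\mathfrak h)\otimes S^d(\mathfrak p)$.

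Suppose that $d>0$. Choose $\alpha$ such that $P_d$ involves a variable of weight $\alpha$, and choose $L$ so large that all such variables are among the $y_l$. The element $(\ad y'_k)P$ is either zero or the leading symbol of $[y'_k,v]\in J$. By minimality of $d$, its component in $S(\mathfrak h)\otimes S^{d-1}(\mathfrak p)$ vanishes. With left partial derivatives, this reads
\[
\sum_l[y'_k,y_l]\,\frac{\partial P_d}{\partial y_l}=0\qquad\text{for all }k.
\]
The module $S(\mathfrak h)\otimes S(\mathfrak p)$ is free over the domain $S(\mathfrak h)$, so \eqref{eq:det} forces every $\partial P_d/\partial y_l$ to vanish. This contradicts the choice of $\alpha$.

Hence $d=0$. Expand $v$ in a PBW basis with negative weights on the left and positive weights on the right. Then $\HC_1(v)$ is the part of the expansion that lies in $S(\mathfrak h)$, and its leading term is $P_0\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pbw}]
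We first show that the ordered supermonomials $M$ in $\mathcal B$ form an $R$-basis of $\cY$.

\emph{Spanning.} They span $\cY/(\hbar,\beta)=U(\s)$. Since $\cY$ is nonnegatively graded and $\hbar,\beta$ have degree one, they span $\cY$ over $R$ by induction on the degree.

\emph{Linear independence.} Suppose that $\sum c_MM=0$ is a nontrivial relation in $\cY$. Passing to a homogeneous component, we may assume that all the $M$ have the same weight and that each $c_M\in R$ is homogeneous. Write $c_M=\hbar^kc'_M$ with the largest possible common exponent $k$, and put $y=\sum c'_MM$. Then $\hbar^ky=0$. As $\mathcal H$ is a domain,
\[
\HC(pyq)=0\qquad\text{for all }p,q\in\cY.
\]
So $\HC_1$ vanishes on the ideal of $U(\s_1)$ generated by $v=\sum c'_M(0,1)M$. Some $c'_M$ is not divisible by $\hbar$, and by homogeneity it satisfies $c'_M(0,1)\ne0$. Thus $v\ne0$, by Lemma~\ref{lem:basis} and the PBW theorem for $\s_1$. This contradicts Lemma~\ref{lem:separation}.

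\emph{The isomorphism $\Phi$.} An $R$-basis of $\cY$ specializes to a basis of $Y=Y(\lambda,t)$. By homogeneity, a word of degree $p$ is an $R$-linear combination of monomials $M$ of degree at most $p$. These monomials therefore form a basis of $F_pY$, and the symbols of all the $M$ form a basis of $\gr_FY$. These symbols are the images under $\Phi$ of a PBW basis of $U(\T)$, which proves~(i).

\emph{Arbitrary lifts.} By (i) and the PBW theorem for $\T$, the monomials in (ii) of degree $p$ give a basis of $F_pY/F_{p-1}Y$. Since $F_{-1}Y=0$, induction shows that those of degree at most $p$ form a basis of $F_pY$. The filtration is exhaustive, so (ii) follows.
\end{proof}

\appendix
\section{A central element for \texorpdfstring{$\widehat{\mathfrak{sl}}(3|2)$}{affine sl(3|2)}}\label{app:example}

This example shows why the second parameter is used. Let $m=3$ and $n=2$, and consider the Lie polynomials
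\[
y=[x^+_{1,0},[x^+_{2,0},[x^+_{3,0},[x^+_{4,0},x^+_{0,0}]]]],\qquad \kappa=[y,h_{1,1}].
\]
Both have weight $\delta$. Since $[z,u]=tz$ in $A_t$,
\[
\pi_t(y)=(E_{11}-E_{22})\otimes z,\qquad \pi_t(\kappa)=t\,(E_{11}+E_{22})\otimes z.
\]
At $t=0$, the element $\rho(\kappa)=2\,\overline{u\,dz}$ is nonzero and central. Hence $\HC_0(p\kappa q)=\HC_0(pq\kappa)=0$ for all $p,q$, and Lemma~\ref{lem:separation} fails for $\s_0$. At $t=1$, let $y'\in\s_1[-\delta]$ be the preimage of $E_{11}\otimes z^{-1}u$. Then
\[
\pi_1([\kappa,y'])=E_{11}\otimes(u-z^{-1}uz)=E_{11}\otimes1,
\]
so $\HC_1(\kappa y')=\HC_1([\kappa,y'])\ne0$.

\end{document}
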